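\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dn}{\partial_{\boldsymbol{\nu}}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
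\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sign}{sign}

\title[A direct proof for a Cahn--Hilliard transmission problem]
{A direct proof of well-posedness for a Cahn--Hilliard transmission problem with nonsmooth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Colli, Fukao and Wu on global weak solutions of the Cahn--Hilliard equation with the dynamic boundary condition of Liu and Wu. As in their work, the bulk and boundary nonlinearities are Lipschitz perturbations of maximal monotone graphs, with the boundary graph dominating. The system is neither discretized nor regularized. The order parameter is given by Brezis' theorem on gradient flows, and the mean values of the chemical potentials are the Lagrange multipliers of the two mass constraints. The $H^2$ regularity and the pointwise equations follow by inserting explicit comparison functions, built from the resolvents of the two graphs, into a variational inequality. Continuous dependence and the existence of strong solutions are also proved, under the original assumptions.

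\vskip3mm
\noindent{\sc Key words:} Cahn--Hilliard system, dynamic boundary condition, nonsmooth potentials, gradient flow, Lagrange multipliers, regularity.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, whose boundary $\Gamma$ is smooth and connected (on connectedness, see Remark~\ref{rem:conn}). Put $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\Gamma$. This note deals with the system
\begin{align}
&\partial_t\phi=\Delta\mu,\qquad \mu=-\Delta\phi+\mathcal W'(\phi) &&\text{in }Q,\label{i1}\\
&\dn\mu=0,\qquad \phi|_\Gamma=\psi &&\text{on }\Sigma,\label{i2}\\
&\partial_t\psi=\Delta_\Gamma w,\qquad w=\dn\phi-\Delta_\Gamma\psi+\mathcal W_\Gamma'(\psi) &&\text{on }\Sigma,\label{i3}
\end{align}
where $\dn$ is the outer normal derivative and $\Delta_\Gamma$ is the Laplace--Beltrami operator. Two Cahn--Hilliard equations, one in $\Omega$ and one on $\Gamma$, interact through the trace and the normal derivative of $\phi$. The usual choices for $\mathcal W$ and $\mathcal W_\Gamma$ are the quartic, logarithmic and double obstacle potentials
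\[
\tfrac14(r^2-1)^2,\qquad (1+r)\ln(1+r)+(1-r)\ln(1-r)-cr^2,\qquad I_{[-1,1]}(r)+c(1-r^2),
\]
with $I_{[-1,1]}$ the indicator function of convex analysis. In the last case the derivative is multivalued.

The model is due to Liu and Wu \cite{LW}. Its solutions conserve $\int_\Omega\phi$ and $\int_\Gamma\psi$ separately, and they dissipate the energy
\[
\int_\Omega\Bigl(\tfrac12|\nabla\phi|^2+\mathcal W(\phi)\Bigr)dx
+\int_\Gamma\Bigl(\tfrac12|\nabla_\Gamma\psi|^2+\mathcal W_\Gamma(\psi)\Bigr)d\Gamma .
\]
Garcke and Knopf \cite{GK} identified the system as a gradient flow of this energy in a dual space. Both papers treat regular potentials. Well-posedness for general nonsmooth potentials was proved by Colli, Fukao and Wu \cite{CFW}. They add viscosity, replace the graphs by their Yosida approximations and discretize in time. After a chain of uniform estimates, they remove the three approximations one at a time. Our purpose is to prove their Theorems 2.1, 2.2 and 4.1, with the same hypotheses and conclusions, without these steps.

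The later existence proofs known to us also pass through regularized problems. Lv and Wu \cite{LvW} adapt the viscous Yosida scheme used in \cite{CF2} for the model of \cite{GMS}, and they recover \eqref{i1}--\eqref{i3} in a further limit of vanishing kinetic rate. Knopf and Stange \cite{KS} treat a convective system by approximating the singular potentials with regular ones. A scheme with viscosity and Yosida approximation is used for a related transmission problem in \cite{CFL}. See \cite{Wu} for a survey. The result closest to our Lemma~\ref{lem:sub} is due to Giorgini, Knopf and Stange \cite{GKS}. They characterize the subdifferential of the convex part of the energy for potentials in $C^2(-1,1)$ whose derivatives blow up at $\pm1$, a class that excludes obstacles.

Our proof has three parts.
\begin{itemize}
\item[(a)] In the dual space, the energy becomes convex when a multiple of the squared norm is added. Brezis' theorem therefore yields $\bu=(\phi,\psi)$ directly, as the solution of a variational inequality. This approach to the Cahn--Hilliard equation goes back to Kenmochi, Niezg\'odka and Paw{\l}ow \cite{KNP} and to Abels and Wilke \cite{AW}.
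\item[(b)] The mass constraints are removed by the classical Slater argument in $\R^2$. This gives both multipliers and a bound for them \emph{before} any regularity is known. In \cite{CFW} the corresponding bound uses an inequality from \cite{MZ} and involves $\dn\phi$, so that it can be closed only together with the $H^2$ estimate. For multipliers attached to a boundary mass constraint, see also \cite{CF1}.
\item[(c)] Regularity is obtained by comparing $\bu$ with $(I+\eps\beta)^{-1}(\bu+\eps\bz)$, where $\beta$ is the monotone part of $\mathcal W'$ and $\bz$ is a test function, and then doing the same with the boundary graph. Testing with resolvents is an idea of Brezis \cite{B71,B73}. Putting $\bz$ inside the resolvent bounds the distribution $\Delta\phi$ itself, so no approximate elliptic problem is needed. The domination condition, and the order in which the bulk and the boundary are treated, come from Calatroni and Colli \cite{CC}.
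\end{itemize}
The contribution of this note is the use of (b) and (c) in place of the approximation scheme. Apart from elementary convex analysis, we quote only Brezis' abstract theorem and linear elliptic regularity.

Section~2 contains the statements and the quoted tools. Section~3 proves existence and continuous dependence, the latter by the same energy argument as in \cite{CFW}. In Section~4, strong solutions are obtained from continuous dependence by translation in time. The plan is as follows.
\begin{itemize}
\item[1.] Introduction
\item[2.] Main results
\item[3.] Well-posedness
\begin{itemize}
\item[3.1.] The subdifferential of the convex energy
\item[3.2.] Lagrange multipliers for the two masses
\item[3.3.] From the gradient flow to the Cahn--Hilliard system
\end{itemize}
\item[4.] Existence of strong solution
\end{itemize}

\section{Main results}

We split $\mathcal W'=\beta+\pi$ and $\mathcal W_\Gamma'=\beta_\Gamma+\pi_\Gamma$ into monotone and Lipschitz parts, and we allow source terms $f$ and $g$. The problem becomes
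\begin{align}
&\partial_t\phi=\Delta\mu\ \text{ in }Q,\qquad \dn\mu=0\ \text{ and }\ \partial_t\psi=\Delta_\Gamma w\ \text{ on }\Sigma,\label{p1}\\
&\mu=-\Delta\phi+\xi+\pi(\phi)-f,\qquad \xi\in\beta(\phi)\quad\text{in }Q,\label{p2}\\
&w=\dn\phi-\Delta_\Gamma\psi+\zeta+\pi_\Gamma(\psi)-g,\qquad \zeta\in\beta_\Gamma(\psi),\qquad \phi|_\Gamma=\psi\quad\text{on }\Sigma,\label{p3}\\
&\phi(0)=\phi_0\ \text{ in }\Omega,\qquad \psi(0)=\psi_0\ \text{ on }\Gamma.\label{p4}
\end{align}
Let $H:=L^2(\Omega)$, $V:=H^1(\Omega)$, $H_\Gamma:=L^2(\Gamma)$, $V_\Gamma:=H^1(\Gamma)$ and $W:=\{z\in H^2(\Omega):\dn z=0\}$. Pairs are written in boldface:
\[
\bu=(\phi,\psi),\quad \bmu=(\mu,w),\quad \bxi=(\xi,\zeta),\quad \bff=(f,g),\quad \bu_0=(\phi_0,\psi_0),
\]
and generically $\bv=(v,v_\Gamma)$. We set
\begin{gather*}
\bH:=H\times H_\Gamma,\qquad \bX:=V\times V_\Gamma,\qquad \bV:=\{\bv\in\bX: v|_\Gamma=v_\Gamma\},\\
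\bW:=\bV\cap\bigl(H^2(\Omega)\times H^2(\Gamma)\bigr),\qquad
a(\bv,\bz):=\int_\Omega\nabla v\cdot\nabla z\,dx+\int_\Gamma\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma z_\Gamma\,d\Gamma .
\end{gather*}
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $\bH$, which is embedded in $\bX^*=V^*\times V_\Gamma^*$ in the usual way.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{p1}--\eqref{p4} is a triple $(\bu,\bmu,\bxi)$ with
\[
\bu\in H^1(0,T;\bX^*)\cap L^\infty(0,T;\bV)\cap L^2(0,T;\bW),\quad \bmu\in L^2(0,T;\bX),\quad \bxi\in L^2(0,T;\bH),
\]
such that \eqref{p2}--\eqref{p4} hold almost everywhere and
\begin{equation}\label{weak}
\langle\bu',\bz\rangle+a(\bmu,\bz)=0\quad\text{for all }\bz\in\bX,\ \text{a.e.\ in }(0,T).
\end{equation}
\end{definition}

\begin{definition}\label{def:strong}
A weak solution is \emph{strong} if \eqref{p1} holds almost everywhere and
\begin{gather*}
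\bu\in W^{1,\infty}(0,T;\bX^*)\cap H^1(0,T;\bV)\cap L^\infty(0,T;\bW),\qquad \bxi\in L^\infty(0,T;\bH),\\
\bmu\in L^\infty(0,T;\bX)\cap L^2\bigl(0,T;(W\cap H^3(\Omega))\times H^3(\Gamma)\bigr).
\end{gather*}
\end{definition}

These are the definitions of \cite{CFW}, written for pairs. We identify $\R^2$ with the subspace of $\bH$ formed by pairs of constants, and give it the inner product of $\bH$. The orthogonal projection onto this subspace is $M\bv=(m_\Omega(v),m_\Gamma(v_\Gamma))$, where $m_\Omega$ and $m_\Gamma$ denote mean values. The assumptions are those of \cite{CFW}:
\begin{enumerate}
\item[(A1)] $\bu_0\in\bV$, $\hb(\phi_0)\in L^1(\Omega)$, $\hb_\Gamma(\psi_0)\in L^1(\Gamma)$, and $\bmm=(m_0,m_{\Gamma0}):=M\bu_0$ belongs to $\inte D(\beta)\times\inte D(\beta_\Gamma)$.
\item[(A2)] $\bff\in L^2(0,T;\bX)$.
\item[(A3)] $\beta=\partial\hb$ and $\beta_\Gamma=\partial\hb_\Gamma$, where $\hb,\hb_\Gamma:\R\to[0,\infty]$ are convex, lower semicontinuous and vanish at $0$.
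\item[(A4)] $\pi,\pi_\Gamma:\R\to\R$ are Lipschitz continuous, with a common constant $L$.
\item[(A5)] $D(\beta_\Gamma)\subseteq D(\beta)$, and for some $\varrho,c_0>0$ the elements of least modulus satisfy $|\beta^\circ(r)|\le\varrho|\beta_\Gamma^\circ(r)|+c_0$ for all $r\in D(\beta_\Gamma)$.
\end{enumerate}

\begin{theorem}\label{thm:ex}
If {\rm(A1)--(A5)} hold, then problem \eqref{p1}--\eqref{p4} has a weak solution.
\end{theorem}

\begin{theorem}\label{thm:cd}
Assume {\rm(A3)} and {\rm(A4)}. For $i=1,2$, let $(\bu^i,\bmu^i,\bxi^i)$ be a weak solution with data $\bff^i\in L^2(0,T;\bX^*)$ and $\bu_0^i\in\bX^*$, where $\bu_0^1$ and $\bu_0^2$ have the same mean values in $\Omega$ and on $\Gamma$. Then
\[
\|\bu^1-\bu^2\|_{C([0,T];\bX^*)}+\|\bu^1-\bu^2\|_{L^2(0,T;\bX)}
\le C\bigl(\|\bu_0^1-\bu_0^2\|_{\bX^*}+\|\bff^1-\bff^2\|_{L^2(0,T;\bX^*)}\bigr),
\]
where $C$ depends only on $\Omega$, $L$ and an upper bound for $T$. In particular, the data determine $\bu$ uniquely.
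\end{theorem}

Strong solutions are the subject of Theorem~\ref{thm:strong}. We now fix the functional setting. By the Poincar\'e--Wirtinger inequalities, $a(\bz,\bz)^{1/2}$ is an equivalent norm on $\{\bz\in\bX:M\bz=0\}$, and hence on $\bV_0:=\{\bz\in\bV:M\bz=0\}$. Let
\[
\HH:=\{\by\in\bX^*:\langle\by,\bc\rangle=0\text{ for all }\bc\in\R^2\}.
\]
For $\by\in\HH$, define $\NN\by\in\bX$ by $M\NN\by=0$ and $a(\NN\by,\bz)=\langle\by,\bz\rangle$ for all $\bz\in\bX$. With the inner product $(\by,\bz)_*:=a(\NN\by,\NN\bz)$, the space $\HH$ is a Hilbert space, and its norm $\|\cdot\|_*$ is equivalent to that of $\bX^*$. For $\by\in\HH$ and $\bz\in\bV_0$ we have $(\by,\bz)_*=(\NN\by,\bz)$ and $\|\bz\|^2=a(\NN\bz,\bz)\le\|\bz\|_*\,a(\bz,\bz)^{1/2}$. Consequently, with $\kappa:=L^2/2$,
\begin{equation}\label{interp}
L\|\bz\|^2\le\tfrac12a(\bz,\bz)+\kappa\|\bz\|_*^2\quad\text{for all }\bz\in\bV_0 .
\end{equation}

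For $\bu\in\bW$, put $\bA\bu:=(-\Delta\phi,\dn\phi-\Delta_\Gamma\psi)$, so that $(\bA\bu,\bz)=a(\bu,\bz)$ for all $\bz\in\bV$. Put also $\bpi(\bu):=(\pi(\phi),\pi_\Gamma(\psi))$. We write $\bxi\in\bbeta(\bu)$ when $\bxi\in\bH$, $\xi\in\beta(\phi)$ a.e.\ in $\Omega$ and $\zeta\in\beta_\Gamma(\psi)$ a.e.\ on $\Gamma$. Then \eqref{weak}, \eqref{p2} and \eqref{p3} say exactly that, a.e.\ in $(0,T)$,
\begin{equation}\label{abs}
\bu'\in\HH,\qquad \bla:=\bmu+\NN\bu'\in\R^2,\qquad \bmu=\bA\bu+\bxi+\bpi(\bu)-\bff,\qquad \bxi\in\bbeta(\bu).
\end{equation}

The following three classical results will be used.
\begin{enumerate}
\item[(B)] (Brezis \cite[Proposition~3.12 and Theorem~3.6]{B73}.) Let $\HH$ be any real Hilbert space and let $G:\HH\to(-\infty,\infty]$ be convex and lower semicontinuous with $G(0)<\infty$. Let $\kappa\ge0$ and $F\in L^2(0,T;\HH)$. Then there is $\by\in H^1(0,T;\HH)$ with $\by(0)=0$ and $F+\kappa\by-\by'\in\partial G(\by)$ a.e.\ in $(0,T)$, and $G(\by(\cdot))$ is bounded on $[0,T]$.
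\item[(E1)] (Ne\v cas; see \cite[Theorem~4.24]{McL}.) If $\bu\in\bV$ and $\Delta\phi\in H$, then the normal derivative defined by Green's formula belongs to $H_\Gamma$, and $\|\dn\phi\|_{H_\Gamma}\le C(\|\Delta\phi\|_H+\|\bu\|_{\bX})$.
\item[(E2)] (Regularity for $\Delta_\Gamma$ and for the Dirichlet problem; see \cite{LM}.) If in addition $\Delta_\Gamma\psi\in H_\Gamma$, then $\bu\in\bW$ and $\|\bu\|_{\bW}\le C(\|\Delta\phi\|_H+\|\Delta_\Gamma\psi\|_{H_\Gamma}+\|\bu\|_{\bX})$.
\end{enumerate}

\section{Well-posedness}

Assumptions (A1)--(A5) are in force, except in the proof of Theorem~\ref{thm:cd}. The letter $C$ denotes constants depending only on the data. Define convex functionals $B,\Phi:\bH\to[0,\infty]$ by
\[
B(\bv):=\int_\Omega\hb(v)\,dx+\int_\Gamma\hb_\Gamma(v_\Gamma)\,d\Gamma,\qquad
\Phi(\bv):=\begin{cases}\frac12a(\bv,\bv)+B(\bv)&\text{if }\bv\in\bV,\\ \infty&\text{otherwise.}\end{cases}
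\]
The effective domain of $\Phi$ is denoted by $D(\Phi)$, and its subdifferential in $\bH$ by $\partial\Phi$.

\subsection{The subdifferential of the convex energy}

We start with three pointwise inequalities. Let $r\in D(\hb_\Gamma)$. The open interval between $0$ and $r$ lies in $D(\beta_\Gamma)$. On it, $\beta^\circ$ and $\beta_\Gamma^\circ$ are the a.e.\ derivatives of $\hb$ and $\hb_\Gamma$, and neither has the sign opposite to that of $r$. Integrating (A5), we obtain $r\in D(\hb)$ and
\begin{equation}\label{dom}
\hb(r)-\hb(s)\le\varrho\bigl(\hb_\Gamma(r)-\hb_\Gamma(s)\bigr)+c_0|r-s|\quad\text{for all $s$ between $0$ and $r$.}
\end{equation}

Next, let $\gamma=\partial\hg$ be either $\beta$ or $\beta_\Gamma$, and let $\eps>0$. The resolvent $J^\gamma_\eps:=(I+\eps\gamma)^{-1}$ is nondecreasing and $1$-Lipschitz, and it vanishes at $0$. For $r\in D(\hg)$ and $z,k\in\R$ we have
\begin{equation}\label{res}
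\hg(s)-\hg(r)-k(s-r)\le\frac\eps4(z-k)^2,\qquad\text{where }s:=J^\gamma_\eps(r+\eps z).
\end{equation}
Indeed, $z-(s-r)/\eps\in\gamma(s)$, so the left side is at most $(z-k)(s-r)-(s-r)^2/\eps$.

Finally, let $\bu,\bz\in\bV$, and let $\bv:=J^\gamma_\eps(\bu+\eps\bz)$, with the \emph{same} resolvent applied to both components. By the chain rule for Lipschitz functions, $\bv\in\bV$ and
\begin{equation}\label{grad}
\tfrac12|\nabla v|^2-\tfrac12|\nabla\phi|^2\le\eps\nabla\phi\cdot\nabla z+\tfrac{\eps^2}2|\nabla z|^2\quad\text{a.e.\ in }\Omega .
\end{equation}
The same inequality holds on $\Gamma$ for the tangential gradients.

\begin{lemma}\label{lem:sub}
We have $\bh\in\partial\Phi(\bu)$ if and only if $\bu\in\bW$ and $\bh-\bA\bu\in\bbeta(\bu)$. In this case
\begin{equation}\label{H2}
\|\bu\|_{\bW}\le C\bigl(1+\|\bh\|+\|\bu\|_{\bX}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The ``if'' part follows from $(\bA\bu,\bz)=a(\bu,\bz)$ and the subgradient inequalities for $\hb$ and $\hb_\Gamma$. Conversely, let $\bh=(h,h_\Gamma)\in\partial\Phi(\bu)$. This means that $\bu\in D(\Phi)$ and
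\begin{equation}\label{vi}
0\le\Phi(\bv)-\Phi(\bu)-(\bh,\bv-\bu)\quad\text{for all }\bv\in\bV .
\end{equation}

\emph{Step 1: the bulk Laplacian.} Let $z\in C_c^\infty(\Omega)$, $\bz:=(z,0)$ and $\bv:=J^\beta_\eps(\bu+\eps\bz)$. By \eqref{res},
\[
\hb(v)-\hb(\phi)-h(v-\phi)\le\frac\eps4(z-h)^2\quad\text{a.e.\ in }\Omega .
\]
On $\Gamma$, the value $v_\Gamma=J^\beta_\eps(\psi)$ lies between $0$ and $\psi$. Put $b:=\varrho h_\Gamma+c_0\sign\psi$. Using first \eqref{dom} and then \eqref{res}, we find
\[
\varrho\bigl[\hb_\Gamma(v_\Gamma)-\hb_\Gamma(\psi)-h_\Gamma(v_\Gamma-\psi)\bigr]
\le\hb(v_\Gamma)-\hb(\psi)-b(v_\Gamma-\psi)\le\frac\eps4b^2\quad\text{a.e.\ on }\Gamma .
\]
Insert these two bounds and \eqref{grad} into \eqref{vi}, divide by $\eps$, and let $\eps\to0$. The result is
\[
-\int_\Omega\nabla\phi\cdot\nabla z\,dx\le\frac14\|z-h\|_H^2+\frac1{4\varrho}\|b\|_{H_\Gamma}^2\le\frac12\|z\|_H^2+C\bigl(1+\|\bh\|^2\bigr).
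\]
A linear functional $\ell$ satisfying $\ell(z)\le\frac12\|z\|_H^2+K$ for all $z$ has norm at most $\sqrt{2K}$, as one sees by scaling $z$. Hence $\Delta\phi\in H$ and $\|\Delta\phi\|_H\le C(1+\|\bh\|)$. By (E1), we may define
\[
\xi:=h+\Delta\phi\in H,\qquad \eta:=h_\Gamma-\dn\phi\in H_\Gamma,
\]
and we have $\|\eta\|_{H_\Gamma}\le C(1+\|\bh\|+\|\bu\|_{\bX})$.

\emph{Step 2: separating the bulk from the boundary.} Let $\bv\in D(\Phi)$. Apply \eqref{vi} to $\bu+s(\bv-\bu)$, use the convexity of $B$, divide by $s$, and let $s\downarrow0$. This gives $a(\bu,\bv-\bu)+B(\bv)-B(\bu)\ge(\bh,\bv-\bu)$. By Green's formula,
\begin{equation}\label{split}
\int_\Omega R(v)\,dx+S(v_\Gamma)\ge0\quad\text{for all }\bv\in D(\Phi),
\end{equation}
where
\begin{align*}
R(v)&:=\hb(v)-\hb(\phi)-\xi(v-\phi),\\
S(v_\Gamma)&:=\int_\Gamma\Bigl[\nabla_\Gamma\psi\cdot\nabla_\Gamma(v_\Gamma-\psi)+\hb_\Gamma(v_\Gamma)-\hb_\Gamma(\psi)-\eta(v_\Gamma-\psi)\Bigr]d\Gamma .
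\end{align*}
The bulk term contains no gradient, so we can localize. Let $\chi\in C^\infty(\overline\Omega;[0,1])$. By convexity, $R(\phi+\chi(v-\phi))\le\chi R(v)$. We make two choices.

First, take $\chi$ with compact support in $\Omega$ and a constant $r\in D(\hb)$. Then $\bu+\chi(r-\bu)\in D(\Phi)$, and \eqref{split} gives $\int_\Omega\chi R(r)\,dx\ge0$. Therefore, outside a null set, $R(r)\ge0$ for all $r$ in a countable dense subset of $D(\hb)$. Since $\hb$ is continuous on the interval $D(\hb)$, the inequality extends to every $r$. Thus $\xi\in\beta(\phi)$ a.e.\ in $\Omega$.

Second, take $\chi_n$ equal to $1$ on $\Gamma$ and tending to $0$ pointwise in $\Omega$. For $\bv\in D(\Phi)$, testing \eqref{split} with $\bu+\chi_n(\bv-\bu)$ gives $\int_\Omega\chi_nR(v)\,dx+S(v_\Gamma)\ge0$. By dominated convergence,
\begin{equation}\label{bdry}
S(v_\Gamma)\ge0\quad\text{for all }\bv\in D(\Phi).
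\end{equation}

\emph{Step 3: the boundary Laplacian.} Let $z\in C^\infty(\overline\Omega)$, $\bz:=(z,z|_\Gamma)$ and $\bv:=J^{\beta_\Gamma}_\eps(\bu+\eps\bz)$. Inequality \eqref{res} with $r=k=0$ shows that $\hb_\Gamma\circ J^{\beta_\Gamma}_\eps$ grows at most quadratically. Inequality \eqref{dom} with $s=0$ gives $\hb\le\varrho\hb_\Gamma+c_0|\cdot|$. Hence $\bv\in D(\Phi)$.

In \eqref{bdry}, bound $\nabla_\Gamma\psi\cdot\nabla_\Gamma(v_\Gamma-\psi)$ by $\frac12|\nabla_\Gamma v_\Gamma|^2-\frac12|\nabla_\Gamma\psi|^2$, and apply \eqref{grad} and \eqref{res}. Dividing by $\eps$ and letting $\eps\to0$, we obtain
\[
-\int_\Gamma\nabla_\Gamma\psi\cdot\nabla_\Gamma z\,d\Gamma\le\frac14\|z-\eta\|_{H_\Gamma}^2\le\frac12\|z\|_{H_\Gamma}^2+\frac12\|\eta\|_{H_\Gamma}^2 .
\]
As in Step~1, $\Delta_\Gamma\psi\in H_\Gamma$ and $\|\Delta_\Gamma\psi\|_{H_\Gamma}\le\|\eta\|_{H_\Gamma}$. Now (E2) yields $\bu\in\bW$ and \eqref{H2}.

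With $\zeta:=\eta+\Delta_\Gamma\psi$ we have $(\xi,\zeta)=\bh-\bA\bu$ and
\[
S(v_\Gamma)=\int_\Gamma\bigl[\hb_\Gamma(v_\Gamma)-\hb_\Gamma(\psi)-\zeta(v_\Gamma-\psi)\bigr]d\Gamma .
\]
Test \eqref{bdry} with $\bu+\chi(r-\bu)$, where $\chi\in C^\infty(\overline\Omega;[0,1])$ and $r\in D(\hb_\Gamma)\subseteq D(\hb)$. The argument used for $\xi$ in Step~2 gives $\zeta\in\beta_\Gamma(\psi)$ a.e.\ on $\Gamma$.
\end{proof}

\subsection{Lagrange multipliers for the two masses}

\begin{lemma}\label{lem:mult}
Let $\bu\in D(\Phi)$ with $M\bu=\bmm$, let $\bh\in\bH$, and set $\Lambda:=\{\bla\in\R^2:\bh+\bla\in\partial\Phi(\bu)\}$.
\begin{enumerate}
\item[(i)] Every $\bla\in\Lambda$ satisfies $\|\bla\|\le C(1+\|\bh\|)(1+\|\bu\|)$.
\item[(ii)] The set $\Lambda$ is nonempty if
\begin{equation}\label{cvi}
\Phi(\bv)-\Phi(\bu)\ge(\bh,\bv-\bu)\quad\text{for all $\bv\in D(\Phi)$ with $M\bv=\bmm$.}
\end{equation}
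\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the two masses can be varied independently with bounded energy. Choose $\chi\in C_c^\infty(\Omega;[0,1])$ with mean value $\theta$ so close to $1$ that $m_{\Gamma0}+(m_0-m_{\Gamma0})/\theta\in\inte D(\beta)$. For $\bc=(c_1,c_2)\in\R^2$, put
\[
\bv_{\bc}:=\bigl(c_2+(c_1-c_2)\chi/\theta,\ c_2\bigr)\in\bV .
\]
Then $M\bv_{\bc}=\bc$, and the first component takes values between $c_2$ and $c_2+(c_1-c_2)/\theta$. At $\bc=\bmm$ both of these numbers lie in $\inte D(\beta)$, and $c_2\in\inte D(\beta_\Gamma)$, by (A1) and (A5). Since a convex function is locally bounded in the interior of its domain, there is $\delta>0$ such that
\begin{equation}\label{slater}
\Phi(\bv_{\bc})+\|\bv_{\bc}\|\le C\quad\text{whenever }\|\bc-\bmm\|\le\delta .
\end{equation}

(i) For $0\ne\bla\in\Lambda$, take $\bc:=\bmm+\delta\bla/\|\bla\|$. As $\Phi(\bu)\ge0$,
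\[
\delta\|\bla\|=(\bla,\bv_{\bc}-\bu)\le\Phi(\bv_{\bc})-(\bh,\bv_{\bc}-\bu)\le C+\|\bh\|(C+\|\bu\|).
\]

(ii) The function $p(\bc):=\inf\{\Phi(\bv)-(\bh,\bv):M\bv=\bc\}$ is convex on $\R^2$. By \eqref{cvi}, $p(\bmm)=\Phi(\bu)-(\bh,\bu)$ is finite, and by \eqref{slater}, $p<\infty$ near $\bmm$. Thus $p$ has a subgradient $\bla$ at $\bmm$ \cite[Theorems~7.2 and~23.4]{Roc}. For every $\bv\in\bH$,
\[
\Phi(\bv)-(\bh,\bv)\ge p(M\bv)\ge p(\bmm)+(\bla,M\bv-\bmm)=\Phi(\bu)-(\bh,\bu)+(\bla,\bv-\bu).
\]
This says that $\bla\in\Lambda$.
\end{proof}

\subsection{From the gradient flow to the Cahn--Hilliard system}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
\emph{Step 1: the order parameter.} Let $P(\bv):=\int_\Omega\widehat\pi(v)\,dx+\int_\Gamma\widehat\pi_\Gamma(v_\Gamma)\,d\Gamma$, where $\widehat\pi$ and $\widehat\pi_\Gamma$ are primitives of $\pi$ and $\pi_\Gamma$. Then $P\in C^1(\bH)$, with gradient $\bpi$. Define
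\[
G(\by):=\Phi(\bu_0+\by)+P(\bu_0+\by)+\frac\kappa2\|\by\|_*^2\quad\text{for }\by\in\bV_0,
\]
and $G:=\infty$ on $\HH\setminus\bV_0$. By (A1), $G(0)<\infty$.

On $\bV_0$ we have $G=G_1+B(\bu_0+\cdot)$, where $G_1$ is of class $C^1$. By \eqref{interp},
\[
\langle G_1'(\by+\bz)-G_1'(\by),\bz\rangle\ge a(\bz,\bz)-L\|\bz\|^2+\kappa\|\bz\|_*^2\ge\tfrac12a(\bz,\bz).
\]
So $G_1$ is strongly convex, and hence coercive, on $\bV_0$. The functional $B$ is convex and nonnegative, and it is lower semicontinuous by Fatou's lemma. Therefore $G$ is convex, and its sublevel sets are bounded, closed and convex in $\bV_0$. They are thus weakly compact in $\bV_0$, and so closed in $\HH$.

Define $F\in L^2(0,T;\HH)$ by $\langle F,\bz\rangle:=a(\bff,\bz)$, so that $\NN F=\bff-M\bff$. Let $\by$ be given by (B), and put $\bu:=\bu_0+\by$. Then $\bu(0)=\bu_0$ and $\bu'\in L^2(0,T;\HH)$. Since $G(\by(\cdot))$ is bounded, $\bu$ is bounded in $\bV$, with $\bu(t)\in D(\Phi)$ and $M\bu(t)=\bmm$. Being continuous in $\bX^*$, it is weakly continuous in $\bV$, so $\bu\in L^\infty(0,T;\bV)$.

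Fix $t$ such that $F+\kappa\by-\by'\in\partial G(\by)$, and let $\bv\in D(\Phi)$ with $M\bv=\bmm$. Test the subgradient inequality with $\by+s(\bv-\bu)$, use the convexity of $\Phi$, divide by $s$, and let $s\downarrow0$. The terms containing $\kappa$ cancel, and we obtain
\[
\Phi(\bv)-\Phi(\bu)+(\bpi(\bu),\bv-\bu)\ge(F-\bu',\bv-\bu)_*=(\bff-\NN\bu',\bv-\bu).
\]
Thus \eqref{cvi} holds for a.e.\ $t$, with
\begin{equation}\label{h}
\bh:=\bff-\bpi(\bu)-\NN\bu'\in L^2(0,T;\bH).
\end{equation}

\emph{Step 2: the remaining unknowns.} Let $\Lambda(t)$ be the set in Lemma~\ref{lem:mult} associated with $\bu(t)$ and $\bh(t)$. For a.e.\ $t$, Lemmas~\ref{lem:mult} and~\ref{lem:sub} show that $\Lambda(t)\ne\emptyset$, that $\bu(t)\in\bW$, and that
\begin{equation}\label{key}
\|\bla\|+\|\bu(t)\|_{\bW}\le C\bigl(1+\|\bh(t)\|\bigr)\quad\text{for all }\bla\in\Lambda(t).
\end{equation}
Hence $\bu\in L^2(0,T;\bW)$, measurability being a consequence of Pettis' theorem. Put $(q,q_\Gamma):=\bh-\bA\bu\in L^2(0,T;\bH)$. By Lemma~\ref{lem:sub}, $(\lambda_1,\lambda_2)\in\Lambda(t)$ exactly when
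\[
q(t)+\lambda_1\in\beta(\phi(t))\ \text{ a.e.\ in }\Omega,\qquad q_\Gamma(t)+\lambda_2\in\beta_\Gamma(\psi(t))\ \text{ a.e.\ on }\Gamma .
\]
The values of $\beta$ and $\beta_\Gamma$ are closed intervals. So the nonempty bounded set $\Lambda(t)$ is a product of two compact intervals, with left endpoints
\[
\lambda_1(t):=\esssup_\Omega\bigl(\inf\beta(\phi(t))-q(t)\bigr),\qquad
\lambda_2(t):=\esssup_\Gamma\bigl(\inf\beta_\Gamma(\psi(t))-q_\Gamma(t)\bigr).
\]
These functions are measurable by Fubini's theorem, and $\bla:=(\lambda_1,\lambda_2)\in L^2(0,T;\R^2)$ by \eqref{key}. Finally, set
\[
\bmu:=\bla-\NN\bu'\in L^2(0,T;\bX),\qquad \bxi:=\bh+\bla-\bA\bu\in L^2(0,T;\bH).
\]
Then \eqref{abs} holds, and $(\bu,\bmu,\bxi)$ is a weak solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
Let $\bu,\bmu,\bff$ denote the differences $\bu^1-\bu^2$, $\bmu^1-\bmu^2$, $\bff^1-\bff^2$. By \eqref{abs} and the equality of the initial means, $\bu\in H^1(0,T;\HH)$ and $\bu(t)\in\bV_0$ for a.e.\ $t$. Moreover,
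\[
\frac12\frac d{dt}\|\bu\|_*^2=(\NN\bu',\bu)=-(\bmu,\bu).
\]
The last two relations in \eqref{abs}, monotonicity, \eqref{interp} and Young's inequality give
\begin{equation}\label{mono}
(\bmu,\bu)\ge a(\bu,\bu)-L\|\bu\|^2-\langle\bff,\bu\rangle\ge\tfrac14a(\bu,\bu)-\kappa\|\bu\|_*^2-C\|\bff\|_{\bX^*}^2 .
\end{equation}
The assertion follows from Gronwall's lemma.
\end{proof}

\begin{remark}\label{rem:conn}
Connectedness of $\Gamma$ is implicit in \cite{CFW}, where the Poincar\'e--Wirtinger inequality on $\Gamma$ is used. Theorem~\ref{thm:ex} fails as stated without it. Indeed, by \eqref{weak} the mass on each component is conserved. With logarithmic potentials, a datum equal to $1$ on one component and $0$ on another can satisfy (A1), whereas $\zeta\in\beta_\Gamma(\psi)$ forces $\psi<1$ almost everywhere.

If $\Gamma$ has components $\Gamma_1,\dots,\Gamma_n$, our proofs remain valid when the conditions on boundary means are imposed on each component. One replaces $\R^2$ by $\R^{1+n}$. In Lemma~\ref{lem:mult} one uses the function $\sum_jc_j\chi_j+b(1-\sum_j\chi_j)$. Here $c_j$ is the prescribed mean on $\Gamma_j$, the cut-offs $\chi_j$ equal $1$ on $\Gamma_j$ and have disjoint supports of small measure, and the constant $b$ is fixed by the prescribed mean in $\Omega$.
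\end{remark}

\section{Existence of strong solution}

Let $\beta_\eps:=(I-J^\beta_\eps)/\eps$ and $\beta_{\Gamma,\eps}:=(I-J^{\beta_\Gamma}_\eps)/\eps$. They serve only to state the additional hypotheses of \cite{CFW}:
\begin{enumerate}
\item[(A6)] $\bff\in H^1(0,T;\bH)$.
\item[(A7)] As $\eps\to0$, the family $-\Delta\phi_0+\beta_\eps(\phi_0)+\pi(\phi_0)-f(0)$ is bounded in $V$, and the family $\dn\phi_0-\Delta_\Gamma\psi_0+\beta_{\Gamma,\eps}(\psi_0)+\pi_\Gamma(\psi_0)-g(0)$ is bounded in $V_\Gamma$.
\end{enumerate}
In \cite{CFW} the boundary parameter is $\varrho\eps$, which gives the same condition.

\begin{theorem}\label{thm:strong}
If {\rm(A1)--(A7)} hold, then every weak solution of \eqref{p1}--\eqref{p4} is strong.
\end{theorem}

\begin{proof}
For a fixed small $\eps$, (A7) gives $\Delta\phi_0\in H$ and then, by (E1), $\Delta_\Gamma\psi_0\in H_\Gamma$. So $\bu_0\in\bW$ by (E2), and the pairs $(\beta_\eps(\phi_0),\beta_{\Gamma,\eps}(\psi_0))$ are bounded in $\bH$. Recall that $|\beta_\eps(r)|$ increases as $\eps\downarrow0$, that $\beta_\eps(r)\to\beta^\circ(r)$ for $r\in D(\beta)$, and that $|\beta_\eps(r)|\to\infty$ otherwise \cite[Proposition~2.6]{B73}. The same holds for $\beta_\Gamma$. Hence these pairs converge in $\bH$ to some $\bxi_0\in\bbeta(\bu_0)$, and (A7) implies
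\[
\bmu_0:=\bA\bu_0+\bxi_0+\bpi(\bu_0)-\bff(0)\in\bX .
\]

Let $(\bu,\bmu,\bxi)$ be a weak solution, and put $\by:=\bu-\bu_0$. The computation \eqref{mono} applies to $(\bmu-\bmu_0,\by)$. In addition, $|(\bmu_0,\by)|=|a(\NN\by,\bmu_0)|\le C\|\by\|_*$, and $\|\bff(t)-\bff(0)\|^2\le Ct$ by (A6). Thus, for fixed $s\in(0,T)$ and a.e.\ $t\in(0,s)$,
\[
\frac12\frac d{dt}\|\by\|_*^2=-(\bmu,\by)\le\kappa\|\by\|_*^2+Ct+C\|\by\|_*\le\Bigl(\kappa+\frac1s\Bigr)\|\by\|_*^2+Cs .
\]
Gronwall's lemma on $(0,s)$ gives $\|\bu(s)-\bu_0\|_*\le Cs$, with $C$ independent of $s$.

Now apply Theorem~\ref{thm:cd} on $(0,T-s)$ to the solution and its translate by $s$. Using (A6) again,
\[
\|\bu(\cdot+s)-\bu\|_{C([0,T-s];\bX^*)}+\|\bu(\cdot+s)-\bu\|_{L^2(0,T-s;\bX)}\le Cs .
\]
Therefore $\bu\in W^{1,\infty}(0,T;\bX^*)\cap H^1(0,T;\bV)$, and the function $\bh$ in \eqref{h} belongs to $L^\infty(0,T;\bH)$.

By \eqref{abs} and Lemma~\ref{lem:sub}, $\bh+\bla=\bA\bu+\bxi\in\partial\Phi(\bu)$ a.e.\ in $(0,T)$. So Lemma~\ref{lem:mult}(i) and \eqref{H2} give $\bla\in L^\infty(0,T;\R^2)$ and $\bu\in L^\infty(0,T;\bW)$. It follows that $\bxi\in L^\infty(0,T;\bH)$ and $\bmu=\bla-\NN\bu'\in L^\infty(0,T;\bX)$.

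Finally, since $\bu'\in L^2(0,T;\bX)$, the $H^3$ regularity theory for the Neumann problem and for $\Delta_\Gamma$ \cite{LM} applies to \eqref{weak}. It yields $\mu\in L^2(0,T;W\cap H^3(\Omega))$, $w\in L^2(0,T;H^3(\Gamma))$, and \eqref{p1} almost everywhere.
\end{proof}

\end{document}
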